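\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tup}[1]{\mathbf{#1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Len}{l}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}

\title[Growth of term length]{The order of growth of term length in finite supernilpotent algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the length of the terms needed to express all $n$-ary term
operations of a finite $k$-supernilpotent algebra of finite type. Without
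assuming any Mal'cev condition, we show that it has order $n^d$ or
$n^d/\log n$ for an integer $d\le k$. In a congruence modular variety the order
is $n^k/\log n$ when $k\ge2$ is the exact degree of supernilpotency. For algebras
that are not supernilpotent, a change of the basic operations can alter this
length exponentially.
\end{abstract}

\maketitle

\section{Motivation}

The \emph{length} of a term is the number of occurrences of variables and
operation symbols in it. For a finite algebra $\A$, let $\Len_\A(n)$ be the least
$\ell$ such that every $n$-ary term operation of $\A$ is induced by a term of
length at most $\ell$, and let $\Spec_\A(n)$ be the number of these operations.
If $\A$ has finite type, then counting terms gives
\begin{equation}\label{eq:count}
  \Len_\A(n)=\Omega\bigl(\log\Spec_\A(n)/\log n\bigr),
\end{equation}
see \cite[Lemma 2.1]{AMO}. The right hand side depends only on the clone of $\A$,
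whereas $\Len_\A$ depends on the basic operations. Aichinger, Mudrinski and
Opr\v{s}al \cite{AMO} call a finite algebra $\A$ of finite type \emph{resilient}
if, for every term equivalent algebra $\B$ of finite type, each of $\Len_\A$ and
$\Len_\B$ is bounded by a polynomial in the other.

They prove that a nontrivial finite supernilpotent algebra in a congruence
modular variety satisfies $n-1\le\Len_\A(n)\le q(n)$ for some polynomial $q$
\cite[Theorem 1.4]{AMO}. Their proof needs a Mal'cev term, and the degree of the
resulting polynomial depends on the basic operations. We remove the assumption of
congruence modularity and determine all orders of growth that occur. The
definition of $k$-supernilpotency is recalled in Section~\ref{sec:spn}.

\begin{theorem}\label{thm:main}
Let $\A$ be a finite $k$-supernilpotent algebra of finite type. Then there is an
integer $d$ with $0\le d\le k$, depending only on the clone of $\A$, such that
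\[
  \Len_\A(n)=\Theta(n^d),\qquad\text{or}\qquad
  d\ge2\ \text{ and }\ \Len_\A(n)=\Theta(n^d/\log n).
\]
If $d\ge1$, then $\log\Spec_\A(n)=\Theta(n^d)$, and if $d=0$, then $\Spec_\A(n)$
is bounded by a polynomial.
\end{theorem}

\begin{corollary}\label{cor:res}
Every finite supernilpotent algebra $\A$ of finite type is resilient. Moreover,
$\Len_\B(n)=O(\Len_\A(n)\log n)$ for every term equivalent $\B$ of finite type.
\end{corollary}

Sections~\ref{sec:spn} and~\ref{sec:two} contain the proofs. Under the hypothesis
of \cite[Theorem 1.4]{AMO}, we can name the order of growth, and it is the same
for all finite sets of basic operations that generate the clone.

\begin{theorem}\label{thm:cm}
Let $\A$ be a finite supernilpotent algebra of finite type in a congruence
modular variety, with $|A|\ge2$, and let $k\ge1$ be least such that $\A$ is
$k$-supernilpotent. Then
\[
  \Len_\A(n)=\Theta(n)\ \text{ if }k=1,\qquad
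  \Len_\A(n)=\Theta(n^k/\log n)\ \text{ if }k\ge2 .
\]
The upper bounds also hold for algebras of infinite type.
\end{theorem}

We prove this in Section~\ref{sec:malcev}. Thus for $k\ge2$ the bound
\eqref{eq:count} is attained up to a constant factor; we do not determine the
constants. Together with a set without operations and the group $\Z_2$, the next
result shows that every order listed in Theorem~\ref{thm:main} occurs. It also
shows that the factor $\log n$ in Corollary~\ref{cor:res} is needed.

\begin{theorem}\label{thm:sharp}
For every $k\ge2$ there are term equivalent $k$-supernilpotent algebras $\A$ and
$\B$ of finite type with eight elements such that $\Len_\A(n)=\Theta(n^k)$ and
$\Len_\B(n)=\Theta(n^k/\log n)$.
\end{theorem}

Two questions are left open in \cite{AMO}: whether every finite algebra of finite
type is resilient, and whether the general bound
$\Len_\A(n)\le2^{O(\Len_\B(n))}$ for term equivalent algebras
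\cite[Corollary 2.4]{AMO} is ever attained. We answer both.

\begin{theorem}\label{thm:nonres}
There are term equivalent algebras $\A$ and $\B$ of finite type
\begin{enumerate}
\item with four elements such that $\Len_\A(n)\ge2^{n-1}$ and $\Len_\B(n)=O(n^2)$;
\item with eight elements such that $\Len_\A(n)\ge2^{2^{n-1}}$ and
$\Len_\B(n)=O(2^n)$.
\end{enumerate}
\end{theorem}

These examples are constructed in Section~\ref{sec:ex}.

For nilpotent groups, a polynomial bound on the length is due to Horv\'ath and
Nehaniv \cite{HN}. The growth of the free spectrum was known for nilpotent groups
\cite{Hi} and for supernilpotent algebras in congruence modular varieties (see
\cite{BB,Ke} and \cite[Proposition 4.7]{AMO}), and the bound $2^{O(n)}$ was known
for abelian algebras \cite{BM}. Our proofs borrow several ideas. Twin polynomials
were applied to these classes of algebras by Kearnes \cite{Ke} and by Kearnes and
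Szendrei \cite{KS}, who proved that finite supernilpotent algebras are nilpotent.
The expansion into absorbing factors goes back to Higman \cite{Hi}, and the saving
of a logarithm by means of rectangles to Lupanov \cite{Lu}.
Lemma~\ref{lem:sparse} is in the spirit of the results on the growth of regular
queries in \cite{Bo,GLN}. Ugol'nikov \cite{Ug87} showed that on a two-element set
a change of basic operations changes the length of each individual function at
most polynomially, and that this fails on larger sets. The device of forcing a
subterm to be written twice comes from his work \cite{Ug87,Ug04}; for
Theorem~\ref{thm:nonres} one must in addition bound the length of \emph{all} term
operations of $\B$.

\section{Notation and general lemmas}

Let $\A$ be a finite algebra of finite type. Implied constants, and quantities
called \emph{bounded}, depend only on $\A$. An equality between terms means that
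they induce the same function on $\A$. We write $[m]=\{1,\dots,m\}$.

We reserve two variables $z$ and $w$, and $X$, $Y$ denote finite sets of other
variables. A \emph{term over $X$} is a term with variables in $X\cup\{z\}$. A
\emph{context over $X$} is a term with variables in $X\cup\{z,w\}$ in which $w$
occurs exactly once. For contexts $a,b$ and a term $t$, we write $ab$ and $a(t)$
for the results of substituting $b$ and $t$ for $w$ in $a$. The functions induced
by contexts over $X$ form a finite monoid $S(X)$, and we set $S=S(\emptyset)$.

A map $\sigma\colon X\to Y\cup\{z\}$ acts on terms and contexts by substitution,
written $t\mapsto t^\sigma$, and induces a homomorphism $S(X)\to S(Y)$. For
$I\subseteq X$, the \emph{restriction} $t|_I$ is obtained by substituting $z$ for
all variables in $X\setminus I$. We call $\bar t=t|_\emptyset$ the \emph{shadow}
of $t$.

The \emph{weight} of a term is the number of occurrences of variables other than
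$z$ and $w$. The weight of $g\in S(X)$ is the least weight of a context inducing
$g$. It is subadditive on products and does not increase under substitutions
$\sigma$. By the first lemma, it suffices to bound weights.

\begin{lemma}\label{lem:compress}
Suppose that the variables other than $z$ occur $m$ times altogether in a term
$t$. Then $t$ equals a term of length $O(m+1)$ in which each of them occurs as
often as in $t$.
\end{lemma}

\begin{proof}
Terms and contexts over $\emptyset$ induce finitely many functions, so each of them
can be replaced by one of bounded length. This settles $m=0$. For $m\ge1$, the
paths from the root of $t$ to the $m$ occurrences form a tree with fewer than $m$
branching vertices. Hence $t$ is assembled from these occurrences, the symbols at
the branching vertices, and $O(m)$ terms and contexts over $\emptyset$. We replace
each of the latter by a short one.
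\end{proof}

\begin{lemma}[{cf.\ \cite{Lu}}]\label{lem:rect}
Fix $d\ge2$, and let $|X|=n\ge2$. Every $E\subseteq X^d$ is a disjoint union of
nonempty sets $U_j\times V_j\times\{\tup x_j\}$ with $U_j,V_j\subseteq X$,
$\tup x_j\in X^{d-2}$ and $\sum_j(|U_j|+|V_j|)=O(n^d/\log n)$.
\end{lemma}

\begin{proof}
By fixing the last $d-2$ coordinates we may assume $d=2$. Split $X$ into
$\lceil n/r\rceil$ blocks of size at most $r=\lceil\frac12\log_2n\rceil$. For a
block $B$ and $U\subseteq B$, let $V$ consist of those $v$ for which
$\{u\in B:(u,v)\in E\}=U$. The nonempty sets $U\times V$ partition $E$, and each
block contributes at most $r2^r+n=O(n)$ to the sum.
\end{proof}

We will use Simon's theorem on factorization forests.

\begin{theorem}[\cite{Si}]\label{thm:simon}
For every finite monoid $S$ there is $h$ such that every nonempty word over $S$
labels the root of an ordered tree of height at most $h$ with the following
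properties. The leaves are labelled by letters. Each inner vertex is labelled by
the concatenation of the labels of its children, and either it has two children,
or the labels of all its children evaluate to the same idempotent of $S$.
\end{theorem}

In particular, for $D\ge2$, every word of length greater than $D^h$ contains $D+1$
consecutive nonempty factors that evaluate to the same idempotent.

\section{Supernilpotent algebras}\label{sec:spn}

\begin{definition}
An algebra $\A$ is \emph{$k$-supernilpotent} if the following term condition from
\cite{Bu} holds. Let $t$ be a term, let $\tup a_i^0,\tup a_i^1$ be tuples over $A$
of equal length for $i\in[k+1]$, and define $\varphi\colon\{0,1\}^{k+1}\to A$ by
$\varphi(\tup s)=t^\A(\tup a_1^{s_1},\dots,\tup a_{k+1}^{s_{k+1}})$. If
$\varphi(\tup s,0)=\varphi(\tup s,1)$ for all $\tup s\in\{0,1\}^k$ other than
$(1,\dots,1)$, then this also holds for $\tup s=(1,\dots,1)$.
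\end{definition}

In particular, every such $\varphi$ has the following property:
\begin{equation}\label{eq:corner}
  \text{if $\varphi$ is constant on $\{0,1\}^{k+1}\setminus\{(1,\dots,1)\}$,
  then $\varphi$ is constant.}
\end{equation}
In Sections~\ref{sec:spn}--\ref{sec:malcev}, $\A$ is a finite $k$-supernilpotent
algebra of finite type. We fix $\omega\ge2$ such that $f^\omega$ is idempotent
for all $f\colon A\to A$, and we set $D=|A|^{|A|}+1$.

Two unary polynomial functions are \emph{twins} if they have the form
$t^\A(\tup a,\cdot)$ and $t^\A(\tup b,\cdot)$ for one term $t$. This relation is
reflexive, symmetric, and compatible with composition. The next lemma is an
elementary form of the nilpotency established in \cite{KS}.

\begin{lemma}\label{lem:twin}
\begin{enumerate}
\item If $\eps$ and $\gamma$ are twins and $\eps^2=\eps$, then
$(\eps\gamma\eps)^\omega=\eps$.
\item There are congruences $\theta_0,\dots,\theta_k$ of $\A$ such that
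$\theta_0=A^2$, $\theta_k$ is equality, and every twin of a constant function
maps $\theta_j$ into $\theta_{j+1}$ for all $j<k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The function $\eta=(\eps\gamma\eps)^\omega$ is an idempotent twin of $\eps$
with $\eta\eps=\eps\eta=\eta$. A product of $k+1$ factors from $\{\eta,\eps\}$
equals $\eta$ as soon as one factor is $\eta$. By \eqref{eq:corner},
$\eps^{k+1}=\eta$.

(2) The twins of constant functions form an ideal $T$ in the monoid of unary
polynomial functions. Let $\theta_j$ be the intersection of the kernels of all
products of $k-j$ members of $T$. Then $\theta_k$ is equality, each $\theta_j$ is
a congruence, and $T$ maps $\theta_j$ into $\theta_{j+1}$. A product of $k$
members of $T$ becomes constant when one or more factors are replaced by their
constant twins. By the term condition it is constant, so $\theta_0=A^2$.
\end{proof}

For an idempotent $e\in S$, let
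\[
  G_e(X)=\{g\in S(X):\bar g=e\text{ and }ege=g\}.
\]

\begin{lemma}\label{lem:group}
The set $G_e(X)$ is a group with identity $e$ in which $g^{-1}=g^{\omega-1}$. If
$a$ is a product of $D$ contexts with shadow $e$, then $a=a(eae)^{-1}a$.
\end{lemma}

\begin{proof}
Fix values for the variables in $X\cup\{z\}$. Then $e$ induces an idempotent map
$\eps$, and the contexts with shadow $e$ induce a semigroup $T$ of twins of
$\eps$. Lemma~\ref{lem:twin}\,(1) gives $g^\omega=e$ for $g\in G_e(X)$, which
proves the first statement.

Let $\alpha=\alpha_1\cdots\alpha_D$ with $\alpha_i\in T$. Two prefixes coincide,
say $\alpha_1\cdots\alpha_i=\alpha_1\cdots\alpha_j$ with $1\le i<j$. Hence
$\alpha\in T\eta T$ for the idempotent $\eta=(\alpha_{i+1}\cdots\alpha_j)^\omega$.
By Lemma~\ref{lem:twin}\,(1), $\eta=(\eta\eps\eta)^\omega$, and so
$\alpha=\beta\eps\gamma$ with $\beta,\gamma\in T$. Taking inverses in the group
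$\eps T\eps$, we obtain
\[
  \alpha(\eps\alpha\eps)^{-1}\alpha
  =\beta(\eps\gamma\eps)(\eps\gamma\eps)^{-1}(\eps\beta\eps)^{-1}(\eps\beta\eps)\gamma
  =\alpha.\qedhere
\]
\end{proof}

\begin{definition}
Extend the language of $\A$ by a unary symbol for each element $g$ of each group
$G_e(X)$, interpreted as $t\mapsto g(t)$. A \emph{scheme} is a term over $X$ in this
language. Its \emph{size} is its length in this language, and the occurrences of
the new symbols are its \emph{slots}.
\end{definition}

The following normal form confines all but a bounded part of a term to these groups.

\begin{theorem}\label{thm:nf}
There is a constant $N$ such that for all $X$ and all $L\ge1$, every term over $X$
of weight at most $L$ equals a scheme of size at most $N$ whose slots have weight
at most $NL$.
\end{theorem}

\begin{proof}
We call a term or a context \emph{light} if its weight is $O(L)$, and a scheme
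\emph{small} if its size is bounded and its slots are light. Each construction
below is applied a bounded number of times, so the implied constants stay bounded.
We allow a scheme $P$ to have \emph{holes}, that is, additional variables which occur
once each, and we write $P(t_1,\dots,t_r)$ for the result of filling them. If $P$
is small and the $t_i$ are light, then writing out the slots turns
$P(t_1,\dots,t_r)$ into a light term.

\smallskip
\emph{Step 1. Every light context $c$ equals $C(p_1,\dots,p_r,w)$ for a small
scheme $C$ and light terms $p_i$.}

The case $c=w$ is trivial. Otherwise $c$ is a product of contexts of the form
$f(t_1,\dots,w,\dots,t_m)$, where $f$ is an operation symbol, and for these the
claim is clear. We apply Theorem~\ref{thm:simon} to the sequence of their shadows
and use induction on the height of the tree. Let $c=c_1\cdots c_m$ be the
factorization at the root. If $m\le2D$, we apply the induction hypothesis to each
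factor. Otherwise all $c_i$ have the same idempotent shadow $e$. Let $a$ and $b$ be
the products of the first and of the last $D$ factors. Lemma~\ref{lem:group} gives
$c=agb$, where $g=(eae)^{-1}c(ebe)^{-1}$ is a light element of $G_e(X)$. We use $g$
as a slot and apply the induction hypothesis to the $2D$ factors of $a$ and $b$.

\smallskip
Write $s\sim_jt$ if $\bar s=\bar t$ and the values of $s$ and $t$ are always
congruent modulo $\theta_j$. This relation is preserved by applying a context. We
show by induction on $j$ that every light term is $\sim_j$-equivalent to a small
scheme without holes; the case $j=k$ is the theorem. For $j=0$ we take a term of
bounded length for the shadow. Assume the statement for some $j<k$.

For $a\in S$, let $\rk a=|SaS|$. The rank of a product is at most the rank of each
factor. A \emph{presentation} of $t$ is an expression
$P(t_1,\dots,t_r)\sim_{j+1}t$ with $P$ small and all $t_i$ light. The \emph{rank} of
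its $i$-th hole is the rank of the shadow of
$P(t_1,\dots,t_{i-1},w,t_{i+1},\dots,t_r)$.

\smallskip
\emph{Step 2. If $t$ is light and $e\in S$ is idempotent, then $e(t)$ has a
presentation all of whose holes have rank less than $\rk e$.}

Write $t=c(s)$, where $s$ is an occurrence of a subterm chosen as far from the
root as possible subject to $\rk(e\bar c)=\rk e$. The root satisfies this
condition. We have $e=ae\bar cb$ for some $a,b\in S$. Therefore
$e=a^\omega e(\bar cb)^\omega$, and so $e(\bar cb)^\omega=e$. Thus there is $u\in S$
with $e\bar cu=e$.

By Step~1, $c=C(\tup p,w)$. Choose small schemes $p_i'\sim_jp_i$, and let
$c'=C(\tup p',w)$. Then $g=ecue$ and $g'=ec'ue$ are light elements of $G_e(X)$.
For new variables $\tup y$, write $C_{\tup y}=C(\tup y,w)$ and
\[
  \Phi(\tup y,w)=(eC_{\tup y}ue)^{\omega-1}eC_{\tup y}.
\]
Fix values for $X\cup\{z\}$. For all values of $\tup y$, the map induced by
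$eC_{\tup y}ue$ is a twin of the map induced by $e$: we obtain the latter by giving
the variables in $X$ the value of $z$, and each $y_i$ the value of $\bar p_i$. By
Lemma~\ref{lem:twin}\,(1),
\[
  \Phi(\tup y,ue(z))=(eC_{\tup y}ue)^\omega(z)=e(z)
\]
does not depend on $\tup y$. Consequently, whenever all arguments except one $y_i$
are fixed, $\Phi$ is a twin of a constant function. Changing one argument at a
time, we obtain from Lemma~\ref{lem:twin}\,(2) that
$\Phi(\tup p,s)\sim_{j+1}\Phi(\tup p',s)$. Applying $g$ yields
\[
  e(t)\sim_{j+1}(gg'^{-1})(c'(s)).
\]
We use $gg'^{-1}$ as a slot. If $s$ is a leaf, the right hand side is a small scheme
without holes. If $s=f(t_1,\dots,t_r)$, we put holes at $t_1,\dots,t_r$. Their ranks
are less than $\rk e$ by the choice of $s$.

\smallskip
\emph{Step 3. For $0\le i\le|S|$, every light term $t$ has a presentation all of
whose holes have rank at most $i$.}

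We use downward induction on $i$. For $i=|S|$, a single hole suffices. Assume the
claim for some $i\ge1$. We apply it to $t$, then to the terms in the holes, and so
on, for $D^h+1$ rounds, with $h$ as in Theorem~\ref{thm:simon}. These replacements
preserve shadows. In the resulting presentation, the path from the root to any hole
is therefore divided into $D^h+1$ contexts whose shadows have rank at most $i$.
By the remark after Theorem~\ref{thm:simon}, every hole has this property:
\begin{equation}\label{eq:path}
  \parbox{0.82\textwidth}{the path to the hole contains $D+1$ consecutive contexts
  with a common idempotent shadow $e$ of rank at most $i$.}
\end{equation}

We remove these holes one by one. By \eqref{eq:path}, there is a subterm
$v=a(b(s))$ such that $s$ contains the given hole, $a$ is a product of $D$ contexts
with shadow $e$, and $\bar b=e$. Let $g=(eae)^{-1}$. Both $v$ and $g$ are light, and
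Lemma~\ref{lem:group} gives $v=a(g(e(v)))$. Let $Q$ be the presentation of $e(v)$
from Step~2, and replace the subterm $b(s)$ by $g(Q)$. The result is again a
presentation of $t$. The given hole has disappeared, and the new holes have rank
less than $i$. Since $b(s)$ and $g(Q)$ both have shadow $e(\bar s)$, the surviving
old holes retain \eqref{eq:path}. After a bounded number of such replacements, all
holes have rank at most $i-1$.

\smallskip
Ranks are positive, so for $i=0$ there are no holes. This completes the induction
on $j$.
\end{proof}

We turn to the groups. For $I\ne\emptyset$, an element $g\in G_e(I)$ is
\emph{$I$-absorbing} if $g|_J=e$ for every proper subset $J$ of $I$. These elements
form a subgroup. It is trivial when $|I|>k$, as one sees by dividing $I$ into $k+1$
nonempty blocks and applying \eqref{eq:corner}.

\begin{definition}\label{def:d}
Let $d$ be the largest size of a set $I$ such that some $G_e(I)$ has a nontrivial
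$I$-absorbing element, and let $d=0$ if there is no such set. Thus $d\le k$.
\end{definition}

\begin{lemma}[{cf.\ \cite{Hi}}]\label{lem:higman}
Order the nonempty subsets of $X$ linearly, extending inclusion. Every
$g\in G_e(X)$ is uniquely an ordered product $\prod_Ig_I$ in which $g_I$ is
$I$-absorbing. Moreover, $g|_I=\prod_{J\subseteq I}g_J$.
\end{lemma}

\begin{proof}
Every such product satisfies the last equation, which determines the $g_I$
recursively. Conversely, define $g_I\in G_e(I)$ by this equation, and assume that
$g_J$ is $J$-absorbing for all nonempty $J\subsetneq I$. Restricting the equation to
$I'\subsetneq I$ gives $g|_{I'}=g|_{I'}\cdot g_I|_{I'}$, so $g_I$ is $I$-absorbing.
\end{proof}

We call the $g_I$ the \emph{components} of $g$. Up to renaming variables there are
only finitely many nontrivial absorbing elements, so components have bounded weight.

\begin{proposition}\label{pro:bounds}
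We have $\Len_\A(n)=O(n^d)$. If $d=0$, then $\Spec_\A(n)$ is bounded by a
polynomial, and if $d\ge1$, then $\log\Spec_\A(n)=\Theta(n^d)$ and
$\Len_\A(n)=\Omega(n+n^d/\log n)$.
\end{proposition}

\begin{proof}
Let $|X|=n$. By Lemma~\ref{lem:higman}, the elements of $G_e(X)$ have weight
$O(n^d)$, and $|G_e(X)|\le2^{O(n^d)}$. Theorem~\ref{thm:nf} and
Lemma~\ref{lem:compress} give the upper bound for the length. Counting schemes of
size at most $N$ gives $\Spec_\A(n+1)\le(O(n)+2^{O(n^d)})^N$.

Let $d\ge1$, and let $e$ witness the value of $d$. Then
$\Spec_\A(n+2)\ge|G_e(X)|\ge2^{\binom nd}$, and \eqref{eq:count} yields
$\Len_\A(n)=\Omega(n^d/\log n)$. For $n\ge d$, an element of $G_e(X)$ whose
components of size $d$ are all nontrivial depends on every variable in $X$. Hence
$\Len_\A(n+2)\ge n$.
\end{proof}

\section{The two orders of growth}\label{sec:two}

In this section we assume $d\ge2$ and exclude all behaviour strictly between the
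bounds of Proposition~\ref{pro:bounds}. Fix an idempotent $e\in S$, and write
$[a,b]=a^{-1}b^{-1}ab$.

If $a$ is $I$-absorbing and $b$ is $J$-absorbing, then $[a,b]$ is
$(I\cup J)$-absorbing. It is a substitution instance of an absorbing element in
$|I|+|J|$ variables, so it is trivial if $|I|+|J|>d$. Let $M$ be the group of
$\{y_1,\dots,y_d\}$-absorbing elements. For $\mu\in M$ and $\tup x\in X^d$, let
$\mu(\tup x)$ be obtained by substituting $\tup x$ for $(y_1,\dots,y_d)$. Taking
$y_1,\dots,y_d$ outside $X$, we see from Lemma~\ref{lem:higman} that $\mu$ commutes
with $G_e(X)$. Hence $\mu(\tup x)$ is central in $G_e(X)$. For $E\subseteq X^d$, let
$\mu^E=\prod_{\tup x\in E}\mu(\tup x)$.

\begin{definition}
An element $\mu\in M$ is \emph{cheap} if $\mu^E$ has weight $O(n^d/\log n)$,
uniformly for $|X|=n\ge2$ and $E\subseteq X^d$. We use the same word for the
elements obtained from a cheap $\mu$ by renaming its variables.
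\end{definition}

The cheap elements of $M$ form a subgroup that is invariant under permuting
$y_1,\dots,y_d$. Let $Z(X)$ be the central subgroup of $G_e(X)$ generated by all
$\mu(\tup x)$ with $\mu$ cheap. Each of its elements is a product of at most $|M|$
elements $\mu^E$ with $\mu$ cheap, and so has weight $O(n^d/\log n)$.

\begin{lemma}\label{lem:crit}
Let $\mu\in M$. Suppose that for all $X$, all nonempty $U,V\subseteq X$ and all
$\tup x\in X^{d-2}$, the coset $\mu^{U\times V\times\{\tup x\}}Z(X)$ contains an
element of weight $O(|U|+|V|)$. Then $\mu$ is cheap.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rect}, every coset $\mu^EZ(X)$ contains an element of weight
$O(n^d/\log n)$. We multiply it by the appropriate element of $Z(X)$.
\end{proof}

\begin{lemma}\label{lem:collect}
Let $g=a_1\cdots a_m$, where $a_i$ is $J_i$-absorbing, and let $|I|=d$. Then $g_I$
differs from $\prod_{J_i=I}a_i$ by a cheap factor.
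\end{lemma}

\begin{proof}
First let $a$ be $J$-absorbing and $b$ be $J'$-absorbing with
$J\cup J'=\{y_1,\dots,y_d\}$. We claim that $\mu=[a,b]$ is cheap. If $J$ and $J'$
meet, then $\mu$ is trivial. Otherwise we may assume $y_1\in J$ and $y_2\in J'$. Let
$a_u$ and $b_v$ be the results of substituting $(u,v,\tup x)$ for $(y_1,\dots,y_d)$.
Since all $[a_u,b_v]$ are central,
\[
  \mu^{U\times V\times\{\tup x\}}=\Bigl[\prod_{u\in U}a_u,\prod_{v\in V}b_v\Bigr],
\]
and Lemma~\ref{lem:crit} applies.

Now label each $a_i$ by $J_i$, and go through the sets $J$ in increasing order. At
stage $J$, move the factors labelled $J$ to the left past all factors with larger
labels, using $ba=ab[b,a]$. If $b$ has label $J'$, the new factor $[b,a]$ gets the
label $J\cup J'$, which is larger than $J$. This process ends with the product of
Lemma~\ref{lem:higman}. By the claim, all new factors labelled $I$ are cheap.
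\end{proof}

We call a $d$-element set $I$ \emph{expensive for $g$} if $g_I$ is not cheap. A
$d$-tuple is expensive if it enumerates an expensive set. Lemma~\ref{lem:collect}
has the following consequences.
\begin{enumerate}
\item[(a)] Modulo cheap elements, $g_I$ is independent of the order chosen in
Lemma~\ref{lem:higman}, and $g\mapsto g_I$ is a homomorphism. Whether $I$ is
expensive depends only on $g|_I$ and is invariant under renaming variables.
\item[(b)] Every expensive set for $g^\sigma$ has the form $\sigma(J)$ for an
expensive set $J$ for $g$.
\end{enumerate}
For (b), note that $g^\sigma=\prod_Jg_J^\sigma$, where $g_J^\sigma$ is trivial if
$z\in\sigma(J)$ and is $\sigma(J)$-absorbing otherwise.

An element of $G_e(Y)$ is \emph{linear} if it is induced by a context in which each
variable of $Y$ occurs at most once. Let $J,K$ be disjoint nonempty subsets of
$[d]$. Consider distinct variables $y_{l,i}$ for $l\in J\cup K$, $i\in[m]$, and
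$y_{l,1}$ for the remaining $l\in[d]$. For $\iota\colon J\cup K\to[m]$, let
$\tup y_\iota$ be the $d$-tuple whose $l$-th entry is $y_{l,\iota(l)}$ if
$l\in J\cup K$, and $y_{l,1}$ otherwise. We call $\iota$ \emph{pure} if it is
constant on $J$ and constant on $K$. These variables form a \emph{grid} of shape
$(J,K)$ and size $m$ for $g$ if $\tup y_\iota$ is expensive for $g$ whenever $\iota$
is pure.

\begin{lemma}\label{lem:grid}
The grids of linear elements have bounded size.
\end{lemma}

\begin{proof}
Suppose not. Among the shapes of which linear elements have arbitrarily large
grids, choose $(J,K)$ with $|J|+|K|$ minimal. We may assume $1\in J$ and $2\in K$.
Given such a grid for $g$, write the component of $g$ at $\tup y_\iota$ as
$\mu_\iota(\tup y_\iota)$, and colour $\iota$ by the class of $\mu_\iota\in M$
modulo cheap elements. By Ramsey's theorem we can pass to $2m$ indices on which the
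colour depends only on the order type of $\iota$. We keep the first $m$ of them
for $J$ and the last $m$ for $K$. This gives arbitrarily large grids in which the
colour depends only on the order types of $\iota|_J$ and $\iota|_K$.

Suppose that $\tup y_\iota$ is expensive for some $\iota$ that is not pure. We may
assume that the values of $\iota$ are at most $d$. Let $J'\subseteq J$ and
$K'\subseteq K$ be the sets on which $\iota|_J$ and $\iota|_K$ attain their maxima.
Letting these two maxima range over $d,\dots,m$ gives a grid of shape $(J',K')$ and
size $m-d+1$. For large $m$ this contradicts minimality. Passing to subgrids, we
thus find one $\mu\in M$, which is not cheap, such that for every $m$ there is a
grid of size $m$ in which all pure $\iota$ have the colour of $\mu$, and
$\mu_\iota$ is cheap for all other $\iota$.

Restrict the corresponding linear element to the set $Y$ of variables of the grid.
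The result $h_0$ has weight at most $dm$. Let $Y_l$ consist of the variables with
first index $l$, and define
\[
  h_l=h_{l-1}\cdot(h_{l-1}|_{Y\setminus Y_l})^{-1}\qquad(l=1,\dots,d).
\]
Then $h_d$ has weight at most $\omega^ddm$, and $h_d|_{Y\setminus Y_l}=e$ for all
$l$. A nontrivial component of $h_d$ therefore belongs to a set that meets every
$Y_l$ and has at most $d$ elements, that is, to some $\tup y_\iota$. By (a), it
agrees with the corresponding component of $h_0$ modulo cheap elements, and the same
holds at every $\tup y_\iota$. Hence
\[
  h_d\in\Bigl(\prod_{\iota\text{ pure}}\mu(\tup y_\iota)\Bigr)Z(Y).
\]
Given $U$, $V$ and $\tup x=(x_3,\dots,x_d)$, take $m=\max\{|U|,|V|\}$. Substitute
the elements of $U$, once each, for variables in $Y_1$, and $z$ for the rest of
$Y_1$. Do the same with $V$ and $Y_2$, and for $l\ge3$ substitute $x_l$ for all of
$Y_l$. This turns $h_d$ into an element of
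$\mu^{U\times V\times\{\tup x\}}Z(X)$ of weight $O(|U|+|V|)$. By
Lemma~\ref{lem:crit}, $\mu$ is cheap, a contradiction.
\end{proof}

\begin{lemma}\label{lem:sparse}
An element $g\in G_e(X)$ of weight at most $L$, where $L\ge1$, has $O(L)$ expensive
sets.
\end{lemma}

\begin{proof}
In a context for $g$, replace the occurrences of variables from $X$ by distinct
variables, and multiply by $e$ on both sides. We obtain a linear element of which
$g$ is a substitution instance. By (b) and Lemma~\ref{lem:compress}, we may
therefore assume that $g$ is given by a context $C$ of length $O(L)$ in which every
variable of $X$ occurs exactly once.

Let $v$ be a vertex of $C$. A $d$-tuple of distinct variables splits into its
\emph{inner part}, consisting of the entries that occur in the subterm at $v$, and
its \emph{outer part}. In that subterm, substitute $y_l$ for the $l$-th entry if it
is inner, and $z$ for all other variables of $X$. The \emph{type} of the tuple at
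$v$ consists of the resulting function and the set of positions of the inner
entries. The number of types is bounded. Replacing the inner part of a tuple by
that of another tuple of the same type does not change the restriction of $g$ to
the tuple, up to renaming. By (a), the expensive tuples of a given type at $v$
thus form a product $R\times R'$ of a set $R$ of inner parts and a set $R'$ of outer
parts.

By the sunflower lemma \cite{ER}, a sufficiently large family of sets of a given
size contains any prescribed number of sets with a common pairwise intersection. We
apply this to the sets of entries of the tuples in $R$, and we keep tuples in which
the common entries occupy the same positions. We do the same for $R'$. If both $R$
and $R'$ are large, the result is a large grid. By Lemma~\ref{lem:grid}, there is
thus a constant $s\ge1$ such that always $|R|\le s$ or $|R'|\le s$.

Given an expensive tuple, choose a vertex $v$ as far from the root as possible such
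that its type at $v$ has $|R'|\le s$. The root qualifies, since there the outer
part is empty. At every child of $v$, its type has $|R|\le s$. The tuple is
determined by its outer part at $v$ and its inner parts at the children of $v$; if
$v$ is a leaf, the inner part is determined by the type. So each of the $O(L)$
vertices accounts for a bounded number of expensive tuples.
\end{proof}

\begin{proposition}\label{pro:gap}
If $\liminf_{n\to\infty}\Len_\A(n)/n^d=0$, then $\Len_\A(n)=O(n^d/\log n)$.
\end{proposition}

\begin{proof}
Let $t$ be a term over $X$, where $|X|=n\ge2$. Take a scheme for $t$ of size at most
$N$, and let $W$ be the set of those variables of $X$ that label its leaves. Let
$X'$ arise from $X$ by replacing each variable outside $W$ by $m$ copies, and let
$\pi\colon X'\to X$ be the projection. In each slot $g=\prod_Ig_I$, replace $g_I$ by
the product of its copies on all sets $I'\subseteq X'$ that $\pi$ maps bijectively
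onto $I$. This defines a term $t'$ over $X'$. If $T$ is a transversal of the fibres
of $\pi$, and $\sigma_T$ equals $\pi$ on $T$ and $z$ elsewhere, then
$(t')^{\sigma_T}=t$.

Since $\Len_\A$ is nondecreasing, the hypothesis implies
$\liminf_{m\to\infty}\Len_\A(nm+1)/m^d=0$. Apply Theorem~\ref{thm:nf} to a shortest
term for $t'$. By Lemma~\ref{lem:sparse}, the slots of the resulting scheme have
$O(\Len_\A(nm+1))$ expensive sets altogether. We choose $m$ such that there are
fewer than $m^d$ of them. A $d$-element set disjoint from $W$ lies in a random
transversal with probability at most $m^{-d}$. Hence there is $T$ such that every
expensive set contained in $T$ meets $W$.

Applying $\sigma_T$, we obtain a scheme for $t$ of size at most $N$. By (b), all
expensive sets of its slots meet $W$. Since $|W|\le N$, each slot is a product of
$O(n^{d-1})$ components and an element of the corresponding group $Z(X)$. Its
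weight is therefore $O(n^d/\log n)$, with a constant independent of $t$ and $m$.
Lemma~\ref{lem:compress} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d$ be as in Definition~\ref{def:d}. Proposition~\ref{pro:bounds} gives the
statements on $\Spec_\A$, and these show that $d$ depends only on the clone. It also
gives $\Len_\A(n)=\Theta(n^d)$ if $d\le1$ or if $\liminf\Len_\A(n)/n^d>0$. In the
remaining case, Propositions~\ref{pro:bounds} and~\ref{pro:gap} give
$\Len_\A(n)=\Theta(n^d/\log n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:res}]
The algebra $\B$ is supernilpotent with the same $d$ as $\A$, which gives the
stated bound. If $d=0$, both sequences are bounded. Otherwise both are
$\Omega(n)$, so each is at most a constant times the square of the other.
\end{proof}

\section{Mal'cev algebras}\label{sec:malcev}

We now assume that $\A$ has a Mal'cev term $q$, that is, $q(x,y,y)=q(y,y,x)=x$.
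Variables may occur several times in $q$, so iterating $q$ need not give sums of
linear length. The normal form provides a substitute.

\begin{lemma}\label{lem:sum}
For every $m\ge1$ there is a term $\Sigma_m$ over $\{x_1,\dots,x_m\}$ in which each
$x_i$ occurs a bounded number of times, and $\Sigma_m|_{\{x_i\}}=x_i$ for all $i$.
\end{lemma}

\begin{proof}
The term $t=q(\dots q(q(x_1,z,x_2),z,x_3)\dots,z,x_{N+1})$ satisfies
$t|_{\{x_i\}}=x_i$ for all $i$. In a scheme for $t$ of size at most $N$, one of
these variables, say $x$, labels no leaf. Restricting to $\{x\}$ gives a fixed
scheme for the term $x$ in which $x$ occurs only inside the slots. Replace each
slot $g(x)\in G_e(\{x\})$ by $g(x_1)\cdots g(x_m)$. As $g(z)=e$, the resulting term
has the required properties.
\end{proof}

\begin{lemma}\label{lem:det}
If $s$ and $t$ are terms over $X$ with $s|_I=t|_I$ whenever $|I|\le k$, then $s=t$.
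\end{lemma}

\begin{proof}
Suppose that $I$ is minimal with $s|_I\ne t|_I$. Then $|I|>k$, and all proper
restrictions of $q(s|_I,t|_I,z)$ equal $z$. By \eqref{eq:corner},
$q(s|_I,t|_I,z)=z=q(t|_I,t|_I,z)$. Each map $q(\cdot,b,c)$ is a twin of the
identity, and hence a permutation by Lemma~\ref{lem:twin}\,(1). Thus $s|_I=t|_I$, a
contradiction.
\end{proof}

\begin{lemma}\label{lem:top}
Suppose that $d=k\ge2$. Let $e\in S$ be idempotent, let $\mu$ be an absorbing element
of $G_e(\{y_1,\dots,y_k\})$, and let $E\subseteq X^k$ with $|X|=n\ge2$. Then $\mu^E$
is induced by a term of weight $O(n^k/\log n)$ in which $w$ occurs a bounded number
of times.
\end{lemma}

\begin{proof}
We may assume $E\ne\emptyset$. Let $\nu(\tup y;w)=q(\mu(\tup y)(w),e(w),w)$. This
equals $w$ if some $y_l$ is replaced by $z$, and it agrees with $\mu(\tup y)$ on the
image of $e$. Hence $\mu^E(w)=\Pi(e(w))$, where $\Pi$ is the composition of the maps
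$\nu(\tup x;\cdot)$, $\tup x\in E$, in any order. Partition $E$ into sets
$U_j\times V_j\times\{\tup x_j\}$, $j\in[r]$, as in Lemma~\ref{lem:rect}, and write
$\Sigma U$ for $\Sigma_{|U|}$ applied to the elements of $U$. We claim that
\begin{equation}\label{eq:bundle}
  \Pi(w)=q\bigl(w,z,\Sigma_r(t_1,\dots,t_r)\bigr),\qquad\text{where }
  t_j=\nu(\Sigma U_j,\Sigma V_j,\tup x_j;z).
\end{equation}
By Lemma~\ref{lem:sum}, the right hand side has weight
$O(\sum_j(|U_j|+|V_j|))$, so the claim implies the lemma.

It suffices to prove \eqref{eq:bundle} when all variables listed in the $U_j$, $V_j$
and $\tup x_j$, $j\in[r]$, are distinct, because the general case is a substitution
instance. We apply Lemma~\ref{lem:det}, treating $w$ as an ordinary variable. Let
$|I|\le k$. If $I$ is the set of entries of some $\tup x\in E$, then $w\notin I$,
and both sides restrict to $\nu(\tup x;z)$. Otherwise, for every $j$, the set $I$
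misses all of $U_j$, all of $V_j$, or an entry of $\tup x_j$. Then $t_j|_I=z$ for all
$j$, and both sides restrict to $w|_I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cm}]
We use three known facts about a finite supernilpotent algebra $\A$ in a congruence
modular variety. It has a Mal'cev term (\cite{Wi}, see the proof of
\cite[Theorem 1.4]{AMO}). Its clone is finitely generated
\cite[Corollary 4.3]{AMO}. For $j\ge1$, it is $j$-supernilpotent if
$\log\Spec_\A(n)=O(n^j)$ \cite[Proposition 4.7]{AMO}.

Let $\A$ have finite type. Since $|A|\ge2$, the term $\Sigma_m$ depends on all $x_i$,
so $\Len_\A$ is unbounded and $d\ge1$. By Proposition~\ref{pro:bounds} and the third
fact, $d=k$. The same proposition gives the lower bounds and settles $k=1$.

Let $k\ge2$ and $|X|=n$. Every element of $G_e(X)$ is the product of its components
of size less than $k$, whose total weight is $O(n^{k-1})$, and of a bounded number of
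elements $\mu^E$. By Lemma~\ref{lem:top}, it is induced by a term of weight
$O(n^k/\log n)$ with a bounded number of occurrences of $w$. Inserting such terms
for the slots of a scheme of size at most $N$ gives a term of weight
$O(n^k/\log n)$. Now Theorem~\ref{thm:nf} and Lemma~\ref{lem:compress} yield the
upper bound.

If $\A$ has infinite type, then by the second fact it has a term equivalent reduct
$\A'$ of finite type, and $\Len_\A\le\Len_{\A'}$.
\end{proof}

In Theorem~\ref{thm:main}, finite type cannot be omitted even for the upper bound.
Equip $\Z_4$ with the operations $2x_1+\dots+2x_m$, $m\ge1$, where the $m$-th
operation is padded with inessential arguments to arity $N_m$, and $(N_m)$ is any
strictly increasing sequence of positive integers. This algebra is
$1$-supernilpotent. A term for $2x_1+\dots+2x_n$ must begin with the $m$-th symbol
for some $m\ge n$, so its length exceeds $N_n$.

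\section{Term equivalent algebras}\label{sec:ex}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Write the elements of $\Z_2^3$ as $x=(x',x'',x''')$, and define
\begin{align*}
  x\oplus y&=(0,\;x''+y'',\;x'''+y'''),\\
  f(x_1,\dots,x_k)&=(0,\;0,\;x_1''x_2'\cdots x_k'),\\
  g(x_1,\dots,x_k)&=x_1\oplus f(x_1,\dots,x_k).
\end{align*}
Let $\A=(\Z_2^3,\oplus,f)$ and $\B=(\Z_2^3,\oplus,f,g)$. The operation $f$ is
additive in its first argument. It vanishes if the first argument is a value of
$f$, or if another argument is a value of $f$ or $\oplus$. By induction, every term
of $\A$ is therefore a variable, or equals the $\oplus$-sum of $0=x_1\oplus x_1$ and
of some variables and monomials $f(x_{i_1},\dots,x_{i_k})$, with at most one variable
or monomial for each leaf of the term. In particular, the coordinates of term
operations are polynomials of degree at most $k$ over $\Z_2$. The $2^{k+1}$ values in
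the term condition thus sum to zero, and both algebras are $k$-supernilpotent.

Distinct multilinear monomials are linearly independent functions. So the sum of all
$f(x_{i_1},\dots,x_{i_k})$ with $i_1<\dots<i_k\le n$ needs at least $\binom nk$
leaves in $\A$. By Theorem~\ref{thm:main}, $d=k$ and $\Len_\A(n)=\Theta(n^k)$.

In $\B$, start with $s=\bigoplus_{u\in U}u$, apply $g(\cdot,v,\tup x)$ successively
for all $v\in V$, and add $s$. This is a term of length $O(|U|+|V|)$ for the sum of
all $f(u,v,\tup x)$ with $u\in U$ and $v\in V$. Since equal summands cancel,
Lemma~\ref{lem:rect} gives $\Len_\B(n)=O(n^k/\log n)$. The lower bound follows from
$d=k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonres}]
Let $\Gamma$ be a finite group with an element $\tau$ of order $2$. The universe is
$\Gamma\cup\{a,o\}$, where $a$ and $o$ are new elements. Let $\chi(y)=1$ if $y=a$, and
$\chi(y)=0$ otherwise. For each $\gamma\in\Gamma$, the algebra $\A$ has the operation
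\[
  f_\gamma(x,x',y)=
  \begin{cases}
    x\,\tau^{\chi(y)}\gamma&\text{if }x=x'\in\Gamma,\\
    o&\text{otherwise.}
  \end{cases}
\]
The algebra $\B$ has in addition the operations $g_\gamma(x,y)=f_\gamma(x,x,y)$. Note
that a term can take the value $a$ only if it is a variable. Let $H_m$ be the group of
maps $\{0,1\}^m\to\Gamma$ generated by the maps $\tup s\mapsto\gamma$ and
$\tup s\mapsto\tau^{s_i}\gamma$. Let $\|\varphi\|$ be the least number of these
generators with product $\varphi$, and let $\delta(m)$ be the maximum of
$\|\varphi\|$ on $H_m$.

Evaluate the terms of $\A$ in $x,y_1,\dots,y_m$ at $x=1$ and $y_i\in\{a,o\}$, and put
$s_i=\chi(y_i)$. A term that takes only values in $\Gamma$ there defines a map
$\varphi$ of $\tup s$, and all elements of $H_m$ arise in this way. Such a term is
either $x$ or of the form $f_\gamma(t,t',t'')$. In the latter case $t$ and $t'$
define the same map $\psi$, and $\varphi$ is the product of $\psi$ and one generator.
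By induction, the length of the term is at least $2^{\|\varphi\|}$. Hence
\begin{equation}\label{eq:lower}
  \Len_\A(m+1)\ge2^{\delta(m)}.
\end{equation}

Now let $t$ be an $n$-ary term of $\A$ that is not a variable. Let $x_1,\dots,x_r$ be
the variables that can be reached from the root through first and second arguments,
with $x_1$ the leftmost one. Let $y_1,\dots,y_m$ be the other variables, so $m=n-r$,
and put $s_i=\chi(y_i)$. The value of $t$ is $o$ unless all $x_i$ lie in $\Gamma$ and
the first two arguments agree at every operation symbol reached in this way. These
conditions amount to equations $x_i=x_j\psi(\tup s)$ with $\psi\in H_m$, which
connect all of $x_1,\dots,x_r$. When they hold, the value is $x_1\varphi(\tup s)$ for
a fixed $\varphi\in H_m$. Using a spanning tree, we rewrite the system as
\[
  x_1=x_i\varphi_i(\tup s)\quad(2\le i\le r),\qquad
  x_1=x_1\psi_j(\tup s)\quad(1\le j\le r'),
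\]
with $\varphi_i,\psi_j\in H_m$. In $\B$, multiplication by a generator is performed
by $g_\gamma(\cdot,x_1)$ or $g_\gamma(\cdot,y_i)$, so each right hand side has length
$O(\delta(m))$. We start with $f_1(x_1,x_1,x_1)$, compare it successively with the
right hand sides by means of $f_1(\cdot,\cdot,x_1)$, and finally multiply by
$\varphi$. This expresses $t$ in $\B$ with length
\begin{equation}\label{eq:upper}
  O\bigl((r+r')\,\delta(n-r)\bigr).
\end{equation}

(1) Let $\Gamma=\Z_2$. Then $H_m$ consists of the affine maps, and
$\delta(m)=\max\{m,1\}$. At most $m+1$ of the equations $\psi_j(\tup s)=1$ are
needed. The claim follows from \eqref{eq:lower} and \eqref{eq:upper}.

(2) Let $\Gamma$ be the symmetric group on three letters, and let $\rho$ have order
$3$. Every element of $H_m$ has the form $\rho^F\tau^\lambda$, with
$F\colon\{0,1\}^m\to\Z_3$ and with $\lambda$ affine over $\Z_2$. Right multiplication
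by $\rho^c$ adds $c(-1)^\lambda$ to $F$. The functions $(-1)^\lambda$ with $\lambda$
linear form a basis of the space of all $F$, and each generator changes at most one
coordinate of $F$ in this basis. Running through the linear $\lambda$ along a Gray
code, we obtain every $F$ with $2^m$ generators, and $m+1$ further generators adjust
$\lambda$. Hence $2^m\le\delta(m)\le2^m+m+1$. Since every $F$ occurs, every subset of
$\{0,1\}^m$ is defined by a single equation $\psi(\tup s)=1$, and we can take $r'=1$.
Now \eqref{eq:lower} gives $\Len_\A(n)\ge2^{2^{n-1}}$, and \eqref{eq:upper} gives
$\Len_\B(n)=O(\max_r r2^{n-r})=O(2^n)$.
\end{proof}

\end{document}
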